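\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
\newcommand{\cB}{\mathcal B}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Perfect acoustic cloaking]{On perfect cloaking in acoustic scattering without singular materials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{\emph{2020 Mathematics Subject Classification.} 35R30, 35J05, 74F10, 74J20}
\keywords{Acoustic scattering, perfect cloaking, near-cloak, poroelasticity, Riccati equation, moment problem}

\begin{abstract}
The perfect acoustic cloaks given by transformation optics require singular materials, and their regularizations are only approximately invisible. We prove that in three dimensions, at any prescribed frequency, a sound-hard ball can be made exactly invisible to all incident waves by an arbitrarily thin coating that is passive, lossless and non-singular. The coating consists of finitely many layers of isotropic fluid and one layer of a classical Biot poroelastic medium. All densities are scalar, and all coefficients are bounded and uniformly positive definite. More generally, every sufficiently accurate spherically symmetric lossless near-cloak is turned into a perfect cloak by adding such a layer. No spherically symmetric coating of regular fluids alone is perfect.
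\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is exact invisibility for time-harmonic sound in $\mathbb R^3$. Write $r=|x|$, $\hat x=x/r$ and $B_R=\{|x|<R\}$. Fix a frequency $\omega>0$ and radii $0<a<r_1<R$. The cloaked region $D=B_a$ is bounded by a sound-hard wall, so its content, passive or radiating, does not enter the exterior problem. The wall itself is a strong scatterer, and the task is to make it disappear. We coat it with a fluid \emph{core} $B_{r_1}\setminus\overline D$ and a fluid-saturated porous \emph{shell} $\Sigma=B_R\setminus\overline B_{r_1}$.

In the fluid regions the pressure satisfies
\begin{equation}\label{eq:fluid}
\begin{cases}
\nabla\cdot(\sigma\nabla p)+\omega^2qp=0 & \text{for } a<r<r_1 \text{ and for } r>R,\\
\hat x\cdot\sigma\nabla p=0 & \text{on }\partial D,\\
(\partial_r-i\omega)(p-p^i)=o(1/r) & \text{as } r\to\infty .
\end{cases}
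\end{equation}
Here $(\sigma,q)=(I,1)$ for $r>R$, and the incident wave $p^i$ is an entire solution of $\Delta p^i+\omega^2p^i=0$. We call the fluid \emph{regular} if $\sigma$ is real symmetric, $q$ is real, and both are bounded and uniformly positive.

In the shell, the displacement $\bu$ of the elastic frame and the relative displacement $\bw$ of the pore fluid satisfy Biot's equations without friction \cite{Biot1,Biot2},
\begin{equation}\label{eq:biot}
\begin{aligned}
&\tau=\mathbf C e(\bu)-\alpha pI, &&\nabla\cdot\tau+\omega^2(\rho\bu+\rho_f\bw)=0,\\
&p=-M(\alpha\nabla\cdot\bu+\nabla\cdot\bw),\qquad &&-\nabla p+\omega^2(\rho_f\bu+m\bw)=0,
\end{aligned}
\end{equation}
where $e(\bu)$ is the symmetric gradient. We call this medium \emph{regular} if its coefficients are real and bounded, $0<\alpha<1$, the tensor $\mathbf C$ has all the classical symmetries, and $\mathbf C$, $M$ and
$\left(\begin{smallmatrix}\rho&\rho_f\\ \rho_f&m\end{smallmatrix}\right)$
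are uniformly positive definite. On both spheres of $\partial\Sigma$ we impose the usual open-pore conditions \cite{DS}:
\begin{equation}\label{eq:open}
p\ \text{is continuous},\qquad \tau\hat x=-p\hat x,\qquad
\omega^2(\bu+\bw)\cdot\hat x=\hat x\cdot\sigma\nabla p\big|_{\rm fluid}.
\end{equation}
Solutions are understood weakly, with $p\in H^1_{loc}$ and $\bu\in H^1(\Sigma)^3$. Regular media are passive, lossless and reciprocal. The scattering amplitude $A$ is defined by
\[
p(x)=p^i(x)+\frac{e^{i\omega r}}{r}A(\hat x)+O(r^{-2}),\qquad r\to\infty.
\]
We call the coating a \emph{perfect cloak} if, for every $p^i$, the problem \eqref{eq:fluid}--\eqref{eq:open} has a unique solution and $p=p^i$ outside $B_R$. In particular, $A\equiv0$ for every incident wave.

Our shell has the following form. Scale lengths so that $R=1$, and put
\[
t=\log(1/r),\qquad T=\log(1/r_1).
\]
Choose $b\ge1$ such that
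\begin{equation}\label{eq:b}
T_0:=\frac{\pi}{2b}<T.
\end{equation}
For a symmetric matrix $e$, let $e_{rr}$, $e_{rS}$ and $e_S$ be its radial, mixed and tangential blocks, and let $e_S^\circ$ be the trace-free part of $e_S$. Define a transversely isotropic elasticity tensor $\mathbf c$ by
\begin{equation}\label{eq:c}
\begin{gathered}
\mathbf ce:e=e_{rr}^2+2c_{13}e_{rr}\tr e_S+(c_{11}-c_{66})(\tr e_S)^2
+2c_{66}|e_S^\circ|^2+4c_{44}|e_{rS}|^2,\\
c_{11}=(1+b^2)^2,\quad c_{13}=b^2,\quad c_{44}=b^2+\tfrac12,\quad c_{66}=1+f(t).
\end{gathered}
\end{equation}
Given constants $\alpha\in(0,1)$, $\kappa>0$ and $n_0>0$, set
\begin{equation}\label{eq:design}
\begin{gathered}
m=1,\quad \rho_f=\alpha,\quad \mathbf C=\frac{\kappa}{r}\,\mathbf c,\quad
\rho=\alpha^2+\frac{\kappa\,n(t)}{\omega^2r^3},\quad M=\frac{\omega^2r^2}{W(t)},\\
n(t)=n_0+g(t),\qquad W(t)=\omega^2e^{-2t}+v(t).
\end{gathered}
\end{equation}
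Since $c_{11}-c_{66}-c_{13}^2=2b^2-f$, this medium is regular when $v,f,g$ are real and
\begin{equation}\label{eq:small}
|v|\le\tfrac12\omega^2r_1^2,\qquad |f|\le\tfrac12,\qquad |g|\le\tfrac12n_0 .
\end{equation}
We shall prove that a regular isotropic core and three small profiles $v,f,g$ can be chosen to give a perfect cloak.

Cloaking by a change of variables goes back to \cite{GLU,Leo,PSS}; see \cite{CC} for the acoustic version. The resulting perfect cloaks are singular. As Norris \cite{Nor} explains, the fluid version has infinite mass, while the pentamode version has a degenerate stiffness tensor. This led to the regularized near-cloaks of \cite{KSVW,KOVW,LiuSun}. Our starting point is the work of Liu \cite{Liu}, who showed that blowing up a small region lined with a suitable lossy layer gives a scattering amplitude of the order of the volume of that region, whatever the passive content. Further layers can cancel finitely many terms of the error \cite{AKLL,SD}, and anisotropic fluids can be approximated by isotropic laminates \cite{GKLU}. All of these devices leave a residual scattered wave. Cai \cite{Cai} asked whether material singularity is necessary for perfect cloaking, and used numerical optimization of layered cloaks to argue that it is not.

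Uniqueness theorems point the other way. Smooth isotropic media are determined by measurements at one frequency \cite{Nac}. At zero frequency, the preprint \cite{OAI1} determines smooth anisotropic media up to a change of variables. The preprint \cite{OAI2} gives two distinct bounded measurable conductivities with equal boundary data, which is a different statement from the invisibility of an obstacle in a homogeneous medium. Moreover, Proposition~\ref{prop:nogo} below shows that no spherically symmetric coating of regular fluids is exactly invisible, however well it is optimized. We show that a single porous layer removes this obstruction. As far as we know, this is the first proof that a passive, non-singular coating can hide an obstacle in a fluid exactly from all incident waves.

The mechanism is as follows. In a fluid, a perturbation at depth $t$ affects the spherical harmonics of high degree $l$ with the weight $z^l$, where $z=e^{-2t}$ is real. In the frame \eqref{eq:c}, surface deformations oscillate as they decay, which is a classical feature of anisotropic elasticity \cite{Lek}. The corresponding weights have $z=e^{-2(1\pm ib)t}$. By \eqref{eq:b}, these two spirals meet again and enclose the origin. Cauchy's formula then writes every sufficiently fast decaying sequence as a sequence of moments along them. The frame can therefore cancel the errors in all degrees at once. To treat the nonlinear problem we use Riccati equations in an algebra of such moment sequences, in the spirit of Simon's Laplace representation of Weyl functions \cite{Sim}.

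Section 2 contains the theorems and their proofs. In Section 3 we discuss their scope.

\section{Main results}

\begin{thm}\label{thm:main1}
Let $\omega>0$, $0<a<R_0$ and $0<\alpha<1$. There are radii $a<r_1<R\le R_0$, a regular isotropic fluid in $B_{r_1}\setminus\overline D$, and a regular Biot medium in $\Sigma$, which together form a perfect cloak. Both media are spherically symmetric. The fluid is piecewise smooth with finitely many layers. In the shell, $\alpha,\rho_f,m$ are constant, $\mathbf C$ and $M$ are Lipschitz, and $\rho$ is a function of $r$ of bounded variation.
\end{thm}

We derive this from a correction theorem for near-cloaks. Consider a regular spherically symmetric core, with radial and tangential eigenvalues $\sigma_r(r)$ and $\sigma_S(r)$ of $\sigma$. Let $p_l$ solve
\begin{equation}\label{eq:core}
\begin{gathered}
\partial_r(r^2\sigma_r\partial_rp_l)+\big(\omega^2qr^2-l(l+1)\sigma_S\big)p_l=0,\\
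p_l(a)=1,\qquad (\sigma_r\partial_rp_l)(a)=0.
\end{gathered}
\end{equation}
The eigenvalues of the Dirichlet-to-Neumann maps on $\partial B_{r_1}$ of the core and of the empty ball are
\[
\lambda_l=\frac{(\sigma_r\partial_rp_l)(r_1)}{p_l(r_1)},\qquad
\lambda_l^0=\frac{\omega j_l'(\omega r_1)}{j_l(\omega r_1)},
\]
where $j_l$ is the spherical Bessel function. Throughout, we write
\[
\nu=l+\tfrac12,\qquad \eps=1/\nu,\qquad k=\sqrt{l(l+1)}=\nu\sqrt{1-\eps^2/4},
\]
and we regard these as sequences indexed by $l$.

\begin{thm}\label{thm:main2}
Let $0<\alpha<1$, and suppose that $j_l(\omega r_1)\ne0$ and $j_l(\omega R)\neq0$ for all $l\ge0$. There is $\eta>0$, depending only on $\omega,r_1,R,\alpha$, with the following property. If a regular spherically symmetric core satisfies
\begin{equation}\label{eq:near}
|\lambda_l-\lambda_l^0|\le\eta\nu\qquad\text{for all } l\ge0,
\end{equation}
then it is completed to a perfect cloak by a regular shell of the form \eqref{eq:c}--\eqref{eq:design}, with $v''$, $f'$ and $g$ of bounded variation.
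\end{thm}

\begin{rem}
Condition \eqref{eq:near} says that the two Dirichlet-to-Neumann maps are close as operators from $H^{1/2}$ to $H^{-1/2}$. This is the usual notion of a near-cloak. Thus the regularization parameter of a lossless near-cloak need not tend to zero. It can be stopped at a fixed value, and the whole remaining error can then be removed.
\end{rem}

We first reduce Theorem~\ref{thm:main2} to ordinary differential equations. Let $R=1$ and
\[
\delta=\omega^2(1-\alpha)^2/\kappa .
\]
Primes on functions of $t$ denote $t$-derivatives. Consider the traction-free problem
\begin{equation}\label{eq:free}
\nabla\cdot\big(r^{-1}\mathbf ce(\tilde\bu)\big)+nr^{-3}\tilde\bu=0\ \text{ in }\Sigma,\qquad
\mathbf ce(\tilde\bu)\hat x=0\ \text{ on }\partial\Sigma .
\end{equation}
For $f=0$, Korn's inequality shows that only a discrete set of constants $n$ admits a nontrivial solution. We fix $n_0>0$ outside this set. Then \eqref{eq:free} has only the zero solution whenever $f$ and $g$ are uniformly small.

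For each $l$, introduce the quadratic Lagrangian
\begin{equation}\label{eq:lagr}
\begin{split}
\mathcal E={}&U'^2-2c_{13}U'(2U-kV)+c_{11}(2U-kV)^2+c_{44}(V'+V-kU)^2\\
&+c_{66}(4kUV-4U^2-2V^2)-n(U^2+V^2).
\end{split}
\end{equation}
Its momenta and Euler--Lagrange equations are
\begin{equation}\label{eq:frame}
\begin{aligned}
P&=U'-c_{13}(2U-kV),\qquad Q=c_{44}(V'+V-kU),\\
P'&=-2c_{13}U'+2c_{11}(2U-kV)+c_{66}(2kV-4U)-kQ-nU,\\
Q'&=c_{13}kU'-c_{11}k(2U-kV)+c_{66}(2kU-2V)+Q-nV.
\end{aligned}
\end{equation}
For $l=0$ the unknowns $V,Q$ are omitted. We couple \eqref{eq:frame} on $[0,T]$ to
\begin{equation}\label{eq:bvp}
\begin{cases}
\varphi''=(\nu^2-W)\varphi, & 0<t<T,\\
\varphi=1,\quad P=-1,\quad Q=0, & t=0,\\
\varphi'+(r_1\lambda_l+\frac12)\varphi+\delta r_1^{3/2}U=0,\quad P=-r_1^{3/2}\varphi,\quad Q=0, & t=T,
\end{cases}
\end{equation}
and we set
\begin{equation}\label{eq:Lambda}
\Lambda_l=-\varphi'(0)-\tfrac12-\delta U(0),\qquad
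\Lambda_l^0=\omega j_l'(\omega)/j_l(\omega).
\end{equation}

\begin{lem}\label{lem:reduce}
Assume \eqref{eq:small}, and assume that \eqref{eq:free} has only the zero solution. Suppose that for every $l$ the number $\lambda_l$ is finite, the problem \eqref{eq:frame}--\eqref{eq:bvp} has exactly one solution, and $\Lambda_l=\Lambda_l^0$. Then the coating is a perfect cloak.
\end{lem}

\begin{proof}
Since $m=1$ and $\rho_f=\alpha$, the last equation in \eqref{eq:biot} gives $\bw=\omega^{-2}\nabla p-\alpha\bu$. Put $\bu=-(1-\alpha)\kappa^{-1}\tilde\bu$. The other equations become
\[
\Delta p+\omega^2M^{-1}p=0,\qquad
\nabla\cdot\big(r^{-1}\mathbf ce(\tilde\bu)\big)+nr^{-3}\tilde\bu=0\quad\text{in }\Sigma .
\]
By \eqref{eq:open}, $p$ is continuous across $\partial\Sigma$, and there
\[
r^{-1}\mathbf ce(\tilde\bu)\hat x=p\hat x,\qquad
\hat x\cdot\sigma\nabla p\big|_{\rm fluid}=\partial_rp\big|_\Sigma-\delta\,\tilde\bu\cdot\hat x .
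\]
The coupling involves only boundary traces and is compact. After the usual truncation by the exterior Dirichlet-to-Neumann map, the inequalities of G\aa rding and Korn show that the problem is Fredholm of index zero.

Expand a solution in scalar and vector spherical harmonics (cf.\ \cite{DT}). The toroidal part of $\tilde\bu$ solves \eqref{eq:free}, so it vanishes. For a normalized spherical harmonic $Y$ of degree $l$, write the corresponding components in $\Sigma$ as
\[
p=r^{-1/2}\varphi(t)Y,\qquad \tilde\bu=U(t)Y\hat x+k^{-1}V(t)\nabla_{\mathbb S^2}Y .
\]
Then
\[
re_{rr}=-U'Y,\quad r\tr e_S=(2U-kV)Y,\quad
2re_{rS}=-(V'+V-kU)k^{-1}\nabla_{\mathbb S^2}Y.
\]
Also, $re_S^\circ$ is $V/k$ times the trace-free Hessian of $Y$, whose squared $L^2$ norm is $k^2(k^2-2)/2$. Hence the quadratic form of the frame equation is $\int\mathcal E\,dt$, and the two traction amplitudes are $-r^{-2}P$ and $-r^{-2}Q$. We obtain \eqref{eq:frame}--\eqref{eq:bvp}, with the data at $t=0$ multiplied by the $Y$-coefficient of $p|_{r=1}$.

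Consequently, each component of the exterior field satisfies $\partial_rp=\Lambda_l^0p$ at $r=1$. The incident wave satisfies the same relation. The components of the scattered wave are multiples of $h_l^{(1)}(\omega r)Y$, and the Wronskian of $j_l$ and $h_l^{(1)}$ is nonzero, so they vanish. If $p^i=0$, the components in the shell vanish by unique solvability, and those in the core vanish because $p_l(r_1)\ne0$. This proves uniqueness, and existence follows from the Fredholm alternative.
\end{proof}

We next introduce the space in which the equations $\Lambda_l=\Lambda_l^0$ will be solved. Let $s=1+ib$ and
\[
K=\{0\}\cup\{e^{-w}:|\Im w|\le b\,\Re w\}
=\{|z|e^{i\theta}:\ |\theta|\le\pi,\ |z|\le e^{-|\theta|/b}\}.
\]
This compact set is closed under multiplication and conjugation. It contains the disc $|z|\le e^{-2T_0}$. Its interior is connected and contains $[0,1)$. Its boundary consists of the arcs $e^{-2st}$ and $e^{-2\bar st}$, $0\le t\le T_0$.

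For an integer $L\ge1$, to be fixed later, let $\cB$ be the space of complex sequences $x=(x_l)_{l\ge L}$ for which
\[
\|x\|=\sup\Big\{\Big|\sum_jc_jx_{L+j}\Big|:\ \max_{z\in K}\Big|\sum_jc_jz^j\Big|\le1\Big\}<\infty ,
\]
the supremum being over polynomials. Let $\cB_0$ be the closure in $\cB$ of the finitely supported sequences, and let $\mathbf 1_l$ be the $l$-th unit sequence. Constants are identified with constant sequences.

\begin{lem}\label{lem:algebra}
\begin{enumerate}
\item[(i)] $\cB$ is a Banach algebra under termwise multiplication, and $|x_l|\le\|x\|$. If $|\Im w|\le b\,\Re w$, then $\|e^{-\nu w}\|\le e^{-L\Re w}$.
\item[(ii)] Termwise integrals satisfy $\|\int x(t)\,d\mu\|\le\int\|x(t)\|\,d|\mu|$. A bounded map into $\cB$ with holomorphic coordinates is holomorphic.
\item[(iii)] $\|\mathbf 1_l\|\le e^{2T_0(l-L)}$. For each $N$, the sequences with $|x_l|\le\nu^Ne^{-2\nu T}$ form a bounded subset of $\cB$.
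\item[(iv)] $\|\eps\|\le1/L$, and multiplication by $\eps$ is a compact operator from $\cB$ into $\cB_0$.
\item[(v)] Every real $x\in\cB$ has the form $x=2\Re\int e^{-2s\nu t}\,d\mu(t)$ for a finite complex measure $\mu$ on $[0,T_0]$.
\end{enumerate}
\end{lem}

\begin{proof}
The space $\cB$ is the dual of the space of polynomials with the maximum norm on $K$. By the maximum principle and the theorems of Hahn--Banach and Riesz, $x_{L+j}=\int z^jd\mu$ for a measure on $\partial K$ of total variation $\|x\|$. Conversely, the moments of any measure on $K$ have norm at most its total variation. Products of sequences correspond to multiplicative convolutions of measures, and (i) follows. For (v), take real parts, reflect one boundary arc onto the other, and absorb the factor $e^{2s(L+1/2)t}$ into the measure.

The norm is a supremum of moduli of finite linear combinations of coordinates. This gives the integral inequality in (ii). Cauchy's estimates for these combinations give the assertion on holomorphy. Cauchy's estimate on $|z|\le e^{-2T_0}$ gives the first assertion of (iii), and the second follows by summation because $T>T_0$.

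By (ii), $z\mapsto(z^{l-L})_{l\geq L}$ is holomorphic from the interior of $K$ to $\cB$. Its Taylor coefficients at $0$ lie in $\cB_0$, so its image in $\cB/\cB_0$ vanishes identically. Thus $t\mapsto e^{-\nu t}$ is continuous from $(0,\infty)$ into $\cB_0$. Hence $\eps=\int_0^\infty e^{-\nu t}dt$ belongs to $\cB_0$ and has norm at most $1/L$. Multiplication by a finitely supported sequence has finite rank and range in $\cB_0$. This proves (iv).
\end{proof}

By (iv), any fixed function of $\eps$ holomorphic near $0$ defines an element of $\cB$ for large $L$, with norm bounded independently of $L$. We write $BV=BV[0,T]$. If $h\in BV$ is extended by zero and $c\in\{2,2s,2\bar s\}$, then
\begin{equation}\label{eq:parts}
\nu\int_0^The^{-c\nu t}dt=\frac1c\int_{[0,T]}e^{-c\nu t}\,dh(t).
\end{equation}
This sequence therefore has norm at most $C\|h\|_{BV}$, with $C$ independent of $L$.

\begin{lem}\label{lem:riccati}
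Given $C_0\geq1$, the following hold for all sufficiently large $L$, with constants independent of $L$.
\begin{enumerate}
\item[(i)] Let $\mathcal L$ be a diagonal matrix with entries in $\{2,2s,2\bar s\}$. Let $h$ be a vector function independent of $l$, with $\|h\|_{BV}\le C_0$. Let $N(t,X)$ be a polynomial in $X$ of degree at most two, whose coefficients are termwise measurable in $t$ and have $\cB$-norm at most $C_0$. Then
\begin{equation}\label{eq:X}
X'=\nu\mathcal LX+\nu h+N(t,X),\qquad X(T)=0,
\end{equation}
has a solution on $[0,T]$ with $\sup_t\|X(t)\|\le C$. It depends holomorphically on any parameters on which $h$ and $N$ do.
\item[(ii)] Let $S$ be diagonal with $\Re S=I$, let $|B^{ij}(t)|\le C_0$, and let $l\ge L$. Every solution of
\begin{equation}\label{eq:Gamma}
\Gamma'=\nu(S\Gamma+\Gamma S)+B^{21}+B^{22}\Gamma-\Gamma B^{11}-\Gamma B^{12}\Gamma
\end{equation}
with $|\Gamma(T)|\le C_0$ exists on $[0,T]$ and satisfies $|\Gamma(0)|\le C/\nu$. Two such solutions differ at $t=0$ by at most $Ce^{-2\nu T}$.
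\end{enumerate}
\end{lem}

\begin{proof}
Write \eqref{eq:X} as
\[
X(t)=-\int_t^Te^{-\nu(t'-t)\mathcal L}\big(\nu h(t')+N(t',X(t'))\big)\,dt'.
\]
As in \eqref{eq:parts}, the term containing $h$ has norm at most a constant $C_1$. On the ball $\sup_t\|X(t)\|\le C_1+1$, the other term and its Lipschitz constant are $O(\int_0^\infty e^{-2Lt}dt)=O(1/L)$. The contraction principle proves existence. The iterates are holomorphic in the parameters and converge uniformly, which proves (i).

In (ii), use the Frobenius norm and run time backwards. The derivative of $|\Gamma|$ is then at most $-2\nu|\Gamma|+C(1+|\Gamma|^2)$. For large $\nu$, it follows that $|\Gamma|\le C_0+1$ and $|\Gamma(0)|\le C_0e^{-2\nu T}+C/\nu$. The norm of the difference of two solutions has derivative at most $-2\nu+C$ times itself. This gives the last assertion.
\end{proof}

Equation \eqref{eq:Gamma} expresses that the graph $Y_+=\Gamma Y_-$ is transported by the linear system
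\begin{equation}\label{eq:Y}
Y'=\big(\nu\diag(-S,S)+B\big)Y,\qquad Y=(Y_-,Y_+),\quad B=(B^{ij}).
\end{equation}
For linear operators into $\cB$, we write $\mathcal T_1\equiv\mathcal T_2$ if $\mathcal T_1-\mathcal T_2$ is $\eps$ times a bounded operator into $\cB$. By Lemma~\ref{lem:algebra}(iii), an operator whose $l$-th coordinate has norm $O(\nu^Ne^{-2\nu T})$ is $\equiv0$.

The next lemma is the key step. We allow complex profiles with $f(0)=0$, and use the norm $\|f'\|_{BV}+\|g\|_{BV}$. Extend $f$ and $g$ by zero for $t>T$. Let $\mathcal C_l(f,g)$ be the value $U(0)$ of the decaying solution of \eqref{eq:frame} on $(0,\infty)$ with $P(0)=-1$ and $Q(0)=0$.

\begin{lem}\label{lem:frame}
Let $L$ be large. Then $\mathcal C=(\mathcal C_l)_{l\ge L}$ is well defined on the unit ball of profiles. There are real constants $\psi_0,\psi_1,\psi_2$ such that
\[
\mathcal H(f,g)=\nu^3\big(\mathcal C(f,g)-\psi_0\eps-\psi_1\eps^2\big)
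\]
is a bounded holomorphic map into $\cB$, and $\mathcal H(0)\in\psi_2+\cB_0$. For real $f,g$,
\begin{equation}\label{eq:DH}
D\mathcal H(0)(f,g)\equiv\nu\int_0^T\Big[2\Re\big((a_1f'+a_2g)e^{-2s\nu t}\big)+(a_3f'+a_4g)e^{-2\nu t}\Big]dt,
\end{equation}
where $a_3,a_4\in\mathbb R$, and $a_1,a_2\in\mathbb C$ are linearly independent over $\mathbb R$.
\end{lem}

\begin{proof}
With $Z=(U,V,P/\nu,Q/\nu)$, the system \eqref{eq:frame} reads
\[
Z'=\big(\nu H(\eps)+fH_1(\eps)+\eps gH_2\big)Z,
\]
where $H,H_1$ are holomorphic near $\eps=0$ and $H_2$ is constant. Put $\beta=1+2b^2$ and $\zeta=1+2ib$. Then
\[
H(0)=\begin{pmatrix}0&-b^2&1&0\\ 1&0&0&2/\beta\\ 0&0&0&-1\\ 0&\beta&b^2&0\end{pmatrix},
\qquad
\xi_\pm=\begin{pmatrix}s\bar\zeta\\ \mp\zeta\\ \pm\beta\\ -\beta s\end{pmatrix}
\]
satisfy $H(0)\xi_\pm=\pm s\xi_\pm$. So $H(0)$ has the four simple eigenvalues $\pm s,\pm\bar s$. Since $s\ne\bar s$,
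\begin{equation}\label{eq:trans}
Z\mapsto(Z_3,Z_4)\ \text{ is invertible on each of the spaces }\ \operatorname{span}(\xi_\pm,\bar\xi_\pm).
\end{equation}
For $f=g=0$, solutions proportional to $e^{zt}$ exist when
\[
(z^2-c_{44}k^2+\gamma_1)(c_{44}z^2-c_{11}k^2+\gamma_2)+k^2\big((c_{13}+c_{44})^2z^2-\gamma_3^2\big)=0,
\]
where $\gamma_1=n_0+4-4c_{11}$, $\gamma_2=n_0+2-c_{44}$ and $\gamma_3=2c_{11}-2+c_{44}$. This is a quadratic equation in $z^2$ and $k^2=\nu^2-1/4$. Hence the eigenvalues of $H(\eps)$ are holomorphic functions $\pm s_1(\eps),\pm s_2(\eps)$ with
\begin{equation}\label{eq:roots}
s_1(\eps)=s+O(\eps^2),\qquad s_2(\eps)=\bar s+O(\eps^2).
\end{equation}
In a holomorphic eigenbasis of $H(\eps)$, the system takes the form \eqref{eq:Y} with $S=\diag(s,\bar s)$ and
\[
B=\eps B_0(\eps)+fB_1(\eps)+\eps gB_2(\eps).
\]
The $B_j$ are holomorphic, and $B_0$ is diagonal.

By \eqref{eq:trans}, the graph of a small matrix $\Gamma$ contains exactly one vector with $(P,Q)=(-1,0)$. Its first component is $U=\eps\Psi(\eps,\Gamma)$, where $\Psi$ is holomorphic near the origin. The solutions that decay at infinity correspond to $\Gamma(T)=0$. Lemma~\ref{lem:riccati}(ii) now shows that $\mathcal C_l$ is well defined and holomorphic. It also shows that
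\begin{equation}\label{eq:Cl}
\mathcal C_l=\eps\Psi(\eps,\Gamma(0))+O(e^{-2\nu T})
\end{equation}
for any solution of \eqref{eq:Gamma} with bounded terminal value.

Let $\mathcal L\Gamma=S\Gamma+\Gamma S$ and $\Gamma_*=\mathcal L^{-1}B_1^{21}(0)$. Substitute
\[
\Gamma=-\eps f\Gamma_*+\eps^2X
\]
into \eqref{eq:Gamma}. The terms of order $\eps^0$ cancel, and we obtain the differential equation \eqref{eq:X} with
\[
h=f'\Gamma_*+gB_2^{21}(0)+f\,\partial_\eps B_1^{21}(0)-f^2\big(B_1^{22}(0)\Gamma_*-\Gamma_*B_1^{11}(0)\big)\in BV.
\]
The coefficients of $N$ are polynomials in $f,g$, with coefficients holomorphic in $\eps$. Take the solution given by Lemma~\ref{lem:riccati}(i). Since $f(0)=0$, we have $\Gamma(0)=\eps^2X(0)$, with $X(0)$ bounded in $\cB$. Write
\[
\Psi(\eps,0)=\psi_0+\psi_1\eps+\psi_2\eps^2+\cdots.
\]
Inserting $\eps$ and $\eps^2X(0)$ into the power series of $\Psi$ and using \eqref{eq:Cl}, we see that $\mathcal H$ is bounded in $\cB$. It is therefore holomorphic. For $f=g=0$ we have $\mathcal C_l=\eps\Psi(\eps,0)$ exactly, and this is real. Thus the $\psi_j$ are real and $\mathcal H(0)\in\psi_2+\eps\cB$.

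It remains to compute the derivative. For $f=g=0$ the solution is
\[
(U,V)=\eps\sum_{j=1}^2\big(U_j(\eps),V_j(\eps)\big)e^{-\nu s_j(\eps)t},
\]
with holomorphic amplitudes. The two terms are complex conjugates, and
\[
\big(U_1(0),V_1(0)\big)=\vartheta\,(s\bar\zeta,\zeta),\qquad \vartheta=\frac{b+i}{2b\beta}.
\]
Testing the perturbed and unperturbed equations against each other's solutions gives, by \eqref{eq:lagr},
\[
D\mathcal H(0)(f,g)=\nu^3\int_0^T\big[g(U^2+V^2)-f(4kUV-4U^2-2V^2)\big]dt .
\]
Insert the two exponentials, and integrate once by parts in the terms containing $f$. There is no boundary term at $0$, and the boundary terms at $T$ are $\equiv0$. What remains is a sum of expressions
\[
\nu\int_0^The^{-\nu(s_i(\eps)+s_j(\eps))t}dt,\qquad h\in\{f',g\},
\]
multiplied by holomorphic functions of $\eps$. For the terms coming from $f(4U^2+2V^2)$, these functions vanish at $\eps=0$. By \eqref{eq:roots},
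\[
e^{-\nu s_j(\eps)t}=e^{-\nu s_j(0)t}\big(1+\eps\,y_j(t)\big),\qquad \sup_{0\le t\le T}\|y_j(t)\|<\infty .
\]
Integrating by parts as in \eqref{eq:parts}, we see that the above expressions are bounded operators from $BV$ to $\cB$. We also see that, modulo $\equiv$, we may put $\eps=0$ in $s_j(\eps)$ and in the holomorphic factors. This yields \eqref{eq:DH}. The mixed terms give the real constants $a_3,a_4$, and
\[
\begin{gathered}
a_1=-\frac{2U_1(0)V_1(0)}{s}=-2\vartheta^2|\zeta|^2,\\
a_2=U_1(0)^2+V_1(0)^2=\vartheta^2(s^2\bar\zeta^2+\zeta^2).
\end{gathered}
\]
Since $s\bar\zeta=1+2b^2-ib$, we have
\[
\Im(s^2\bar\zeta^2+\zeta^2)=2b(1-2b^2)\ne0 .
\]
Hence $a_2/a_1$ is not real.
\end{proof}

We now include the pore fluid and the core. Write
\[
r_1\lambda_l=r_1\lambda_l^0+\nu d_l .
\]
We regard $\Lambda_l$ as a function of $(v,f,g,\delta,d)$ in the complex Banach space defined by
\[
v'',f',g\in BV,\qquad f(0)=0,\qquad\delta\in\mathbb C,\qquad d\in\ell^\infty,
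\]
where the norm of $v$ is $|v(0)|+|v'(0)|+\|v''\|_{BV}$. Sequences indexed by all $l\ge0$ are measured in $\cX=\mathbb C^L\times\cB$, and we put $\cX_0=\mathbb C^L\times\cB_0$. For bounded operators into $\cX$, the relation $\equiv$ ignores the first $L$ coordinates. An operator that is $\equiv0$ is then compact and has range in $\cX_0$. Define
\begin{equation}\label{eq:F}
F_l=\nu^3(\Lambda_l-\Lambda_l^0)+\nu^2\Big(\frac{v(0)}2+\delta\psi_0\Big)+\nu\Big(\frac{v'(0)}4+\delta\psi_1\Big).
\end{equation}

\begin{lem}\label{lem:F}
Fix $L$ sufficiently large. In a neighborhood of the origin, the problem \eqref{eq:frame}--\eqref{eq:bvp} is uniquely solvable for every $l$, and $F$ is a bounded holomorphic map into $\cX$. It is real for real parameters, and $F(0,f,g,0,0)=0$. The operator $\mathcal D=D_vF(0,f,g,0,0)$ is independent of $f,g$, and
\begin{equation}\label{eq:D}
\mathcal Dv\equiv-\frac\nu4\int_0^Tv''e^{-2\nu t}dt-\frac{\omega^2}4v(0).
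\end{equation}
The map $\mathcal G(f,g)=\partial_\delta F(0,f,g,0,0)$ satisfies
\begin{equation}\label{eq:G}
\mathcal G(0)\in-\psi_2+\cX_0,\qquad D\mathcal G(0)\equiv-D\mathcal H(0).
\end{equation}
\end{lem}

\begin{proof}
First let $l\ge L$, and let the parameters lie in the unit ball. The line $\varphi'=-(\nu+\chi)\varphi$ is transported by the equation for $\varphi$ if
\[
\chi'=2\nu\chi+W+\chi^2.
\]
The substitution $\chi=-\frac12\eps W-\frac14\eps^2W'+\eps^3X$ turns this into
\begin{equation}\label{eq:Xfluid}
\begin{gathered}
X'=2\nu X+\frac\nu4(W''+W^2)+\frac14WW'+\eps N_1,\\
N_1=\tfrac1{16}W'^2-WX-\tfrac12\eps W'X+\eps^2X^2 .
\end{gathered}
\end{equation}
Let $X_v$ be the solution with $X_v(T)=0$ given by Lemma~\ref{lem:riccati}(i).

Consider the full system for $(\varphi,\varphi'/\nu,Z)$. Use the basis $(1,\mp1)$ for the first two components and the eigenbasis of $H(\eps)$ for $Z$. The system then has the form \eqref{eq:Y}, with $S=\diag(1,s,\bar s)$ and bounded $B$. Since $r_1\lambda_l^0/\nu\to1$, the boundary conditions at $t=T$ differ by $o(1)$, as $l\to\infty$, from
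\[
\varphi'/\nu+(1+d_l)\varphi=0,\qquad Z_3=Z_4=0 .
\]
By \eqref{eq:trans} and $|2+d_l|\ge1$, they define the graph of a uniformly bounded matrix $\Gamma(T)$. A second such graph is the direct sum of the line given by $\chi(T)$ and the decaying subspace used to define $\mathcal C_l$.

By Lemma~\ref{lem:riccati}(ii), the two transported matrices at $t=0$ are $O(1/\nu)$ and differ by $O(e^{-2\nu T})$. By \eqref{eq:trans}, the conditions at $t=0$ select exactly one vector from each graph, and this vector depends on $\Gamma(0)$ in a uniformly Lipschitz way. Hence the problem is uniquely solvable, and
\[
\Lambda_l=l+\chi(0)-\delta\,\mathcal C_l(f,g)+\mathcal R_l,\qquad |\mathcal R_l|\le C\nu e^{-2\nu T},
\]
with $\mathcal R_l$ holomorphic in the parameters.

If $v=0$, $\delta=0$ and $d=0$, the function $\varphi$ is
\[
\varphi_l(t)=J_\nu(\omega e^{-t})/J_\nu(\omega),
\]
and $\Lambda_l=\Lambda_l^0$. Subtracting the value at the origin, we obtain for $l\ge L$
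\begin{equation}\label{eq:Fhigh}
F=X_v(0)-X_0(0)-\delta\,\mathcal H(f,g)+\nu^3\big(\mathcal R-\mathcal R(0)\big).
\end{equation}
This is bounded and holomorphic in $\cB$.

For each of the finitely many $l<L$, the problem at the origin is triangular. Its fluid part is uniquely solvable because $J_\nu(\omega)\neq0$, and its frame part is uniquely solvable by the choice of $n_0$. Unique solvability and holomorphic dependence therefore persist in a neighborhood of the origin. For all $l$, the frame does not affect $\Lambda_l$ when $\delta=0$. This gives $F(0,f,g,0,0)=0$ and the independence of $\mathcal D$ from $f,g$.

By Cauchy's estimates, the derivatives of $\mathcal R_l$ at the origin are also $O(\nu e^{-2\nu T})$. Thus \eqref{eq:G} follows from \eqref{eq:Fhigh}. Finally, differentiate the integral form of \eqref{eq:Xfluid}. The integral of $e^{-2\nu t}N_1$ is a bounded holomorphic function of $v$ with values in $\cB$, so the term $\eps N_1$ contributes $\equiv0$. With $W_0=\omega^2e^{-2t}$, we find
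\[
\mathcal Dv\equiv-\int_0^Te^{-2\nu t}\Big[\frac\nu4v''+\frac\nu2W_0v+\frac14(W_0v)'\Big]dt .
\]
Integrating the middle term by parts and applying \eqref{eq:parts} to $(W_0v)'$ gives \eqref{eq:D}.
\end{proof}

From now on, $\cX$ and $\cX_0$ denote the subspaces of real sequences. Let $\mathcal V$ be the space of real $v$ with $v''\in BV$ and $v(0)=v'(0)=0$. Let $\mathcal U$ be the space of real profiles $(v,f,g)$ as above with $v\in\mathcal V$.

\begin{lem}\label{lem:onto}
The closure of $\mathcal D\mathcal V$ contains $\mathbb R+\cX_0$. The operator
\[
\mathcal A:\mathcal U\to\cX,\qquad \mathcal A(v,f,g)=\mathcal Dv+D\mathcal G(0)(f,g),
\]
is surjective.
\end{lem}

\begin{proof}
For $v\in C_c^\infty(T_0,T)$, Green's formula gives
\[
(\mathcal Dv)_l=-\nu^3\int v\varphi_l^2\,dt .
\]
By the power series of $J_\nu$, we have $\varphi_l^2=r^{2l+1}E_l(r)$, where $E_l$ is entire, $E_l(0)\ne0$, and $E_l\to1$ uniformly on the unit disc. Let $\ell$ be a continuous functional on $\cX$ that annihilates all these $\mathcal Dv$. By Lemma~\ref{lem:algebra}(iii), the series $\sum_l\nu^3\varphi_l(t)^2\mathbf 1_l$ converges in $\cX$, locally uniformly for $t>T_0$. Moreover,
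\[
\sum_{l\ge0}\ell(\mathbf 1_l)\,\nu^3r^{2l+1}E_l(r)
\]
is holomorphic in the disc $|r|<e^{-T_0}$. It vanishes for $e^{-T}<r<e^{-T_0}$, hence identically. Looking at its lowest-order term, we conclude that $\ell(\mathbf 1_l)=0$ for all $l$. By Hahn--Banach, the closure of $\mathcal D\mathcal V$ contains $\cX_0$. By \eqref{eq:D}, $\mathcal D(t^2)\in-\frac14+\cX_0$. This proves the first assertion.

Let $\mu$ be a complex measure on $[0,T_0]$, and put $h(t)=2s\,\mu([0,t])$ for $0\le t\le T$. Since $a_1,a_2$ form a real basis of $\mathbb C$, the equations
\[
a_1f'+a_2g=-h,\qquad v''=-4(a_3f'+a_4g)
\]
define a bounded real-linear map $\mathcal J:\mu\mapsto(v,f,g)\in\mathcal U$. When we insert these profiles into \eqref{eq:DH}, \eqref{eq:D} and \eqref{eq:G}, the terms containing $e^{-2\nu t}$ cancel. Therefore
\[
\mathcal A\mathcal J\mu\equiv2\Re\Big(\nu\int_0^The^{-2s\nu t}dt\Big)\equiv2\Re\int e^{-2s\nu t}d\mu(t).
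\]
By Lemma~\ref{lem:algebra}(v), this means that $\mathcal A\mathcal J=\mathcal M+\mathcal K$, where $\mathcal M$ maps onto the elements of $\cX$ whose first $L$ coordinates vanish, and $\mathcal K$ is compact with range in $\cX_0$.

Having closed range of finite codimension is stable under compact perturbations \cite[Theorem IV.5.26]{Kato}. So the range of $\mathcal A$ contains a closed subspace of finite codimension, and is itself closed. By the first assertion it contains $\cX_0$. It then contains the range of $\mathcal M=\mathcal A\mathcal J-\mathcal K$, and hence all of $\cX$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Put $v_*(t)=-2\psi_0-4\psi_1t$. For a function $v_0\in\mathcal V$ to be chosen, and for $x=(v,f,g)\in\mathcal U$, let
\[
\Phi(x;\delta,d)=\delta^{-1}F\big(\delta(v_*+v_0+v),f,g,\delta,\delta d\big).
\]
By the choice of $v_*$, the last two terms of \eqref{eq:F} vanish at these parameters. Thus, for $\delta\neq0$, the equation $\Phi=0$ means that $\Lambda_l=\Lambda_l^0$ for all $l$.

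Since $F(0,f,g,0,0)=0$, the map $\Phi$ extends holomorphically to $\delta=0$. It is bounded on a complex neighborhood $\{\|x\|<2r_*,\ |\delta|<\delta_*,\ \|d\|<1\}$, where $r_*$ is independent of $v_0$ and $\delta_*$ may depend on $v_0$. We have
\[
\Phi(x;0,0)=\mathcal D(v_*+v_0+v)+\mathcal G(f,g).
\]
By Lemma~\ref{lem:onto} and the open mapping theorem, there is $C_*$ such that each $y\in\cX$ has a preimage under $\mathcal A$ of norm at most $C_*\|y\|$. We now make three choices in order.

First, decrease $r_*$ so that, for $\|x\|\le r_*$, the bounds on $f,g$ in \eqref{eq:small} hold, the problem \eqref{eq:free} has only the zero solution, and
\[
\|D\mathcal G(f,g)-D\mathcal G(0)\|\le\frac1{4C_*}.
\]

Second, \eqref{eq:D} and \eqref{eq:G} show that $\mathcal Dv_*+\mathcal G(0)\in\mathbb R+\cX_0$. By Lemma~\ref{lem:onto}, we can choose $v_0\in\mathcal V$ with $\|\Phi(0;0,0)\|\le r_*/(4C_*)$.

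Third, by Cauchy's estimates we can fix $\delta>0$ and $\eta_1>0$ so small that
\[
\|\Phi(0;\delta,d)\|\le\frac{r_*}{2C_*},\qquad
\|D_x\Phi(x;\delta,d)-\mathcal A\|\le\frac1{2C_*}
\]
whenever $\|x\|\le r_*$ and $\|d\|\le\eta_1$. We also take $\delta$ so small that $\delta(v_*+v_0+v)$ satisfies the first bound in \eqref{eq:small}. This determines $\kappa$.

For real $d$ with $\|d\|\le\eta_1$, we apply Graves' iteration \cite{Gra}. Start from $x_0=0$, and choose $x_{j+1}$ such that
\[
\mathcal A(x_{j+1}-x_j)=-\Phi(x_j;\delta,d),\qquad
\|x_{j+1}-x_j\|\le C_*\|\Phi(x_j;\delta,d)\|.
\]
The norm of $\Phi(x_j;\delta,d)$ is at least halved at each step. The iterates therefore stay in $\|x\|\le r_*$ and converge to a zero of $\Phi$.

Take $\eta=\delta\eta_1$. A core satisfying \eqref{eq:near} has the form $r_1\lambda_l=r_1\lambda_l^0+\nu\delta d_l$ with $d$ real and $\|d\|\le\eta_1$. The zero just found gives a regular shell with $\Lambda_l=\Lambda_l^0$ for all $l$. Lemma~\ref{lem:reduce} finishes the proof.
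\end{proof}

To deduce Theorem~\ref{thm:main1}, we need an isotropic core satisfying \eqref{eq:near}. We use the known procedure of blowing up a small ball \cite{KOVW,Liu} and then laminating \cite{GKLU}, and we check the uniformity in $l$.

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
The functions $j_l$ have only countably many zeros in all. We may therefore choose $a<r_0<r_1<R\le R_0$ with $r_1,R$ as in Theorem~\ref{thm:main2}. All cores below equal $(I,1)$ for $r_0<r<r_1$.

Consider a family of such cores with $q\le C_0\sigma_S$ for a common constant $C_0$. For large $l$, uniformly in the family, the functional
\[
\int_a^{r_1}\Big[\sigma_rr^2(\partial_rp)^2+\big(l(l+1)\sigma_S-\omega^2qr^2\big)p^2\Big]dr
\]
has positive coefficients. Its minimum under $p(r_1)=1$ is $r_1^2\lambda_l$. This lies between the minima of the integral over $(r_0,r_1)$ with $p(r_0)$ free and with $p(r_0)=0$. Both minima equal $r_1\nu(1+o(1))$. Indeed, this is explicit for $\omega=0$, and the term containing $\omega$ is a relative perturbation of size $O(l^{-2})$. Hence $(\lambda_l-\lambda_l^0)/\nu\to0$ as $l\to\infty$, uniformly in the family. Within such a family, convergence of each $\lambda_l$ thus implies convergence in the norm $\sup_l|\cdot|/\nu$.

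For $\gamma>1$ and $a<r<r_0$, let $\varrho(r)=r_0(r/r_0)^\gamma$ and
\[
\sigma_S=\partial_r\varrho,\qquad \sigma_r=\gamma^{-2}\sigma_S,\qquad q=(\varrho/r)^2\sigma_S\le\sigma_S .
\]
In the variable $\varrho$, equation \eqref{eq:core} is the free radial equation outside a sound-hard ball of radius $\varrho(a)$. Its solution is proportional to
\[
j_l(\omega\varrho)-\frac{j_l'(\omega\varrho(a))}{y_l'(\omega\varrho(a))}\,y_l(\omega\varrho),
\]
where $y_l$ is the spherical Bessel function of the second kind. As $\gamma\to\infty$, the quotient tends to zero for each $l$. Hence we can fix $\gamma$ so that \eqref{eq:near} holds with $\eta/2$.

Now divide $(a,r_0)$ into an even number of layers of equal thickness. Keep $q$, and replace $\sigma$ alternately by the scalars $(1\pm\sqrt{1-\gamma^{-2}})\sigma_S$. As the thickness tends to zero, $\sigma\rightharpoonup\sigma_S$ and $1/\sigma\rightharpoonup1/\sigma_r$ weak-$*$ in $L^\infty$. The first-order system for $(p_l,r^2\sigma\partial_rp_l)$ is affine in $\sigma$ and $1/\sigma$, so its solutions converge uniformly for each $l$. The ratio $q/\sigma$ stays bounded. A sufficiently fine, finite laminate therefore satisfies \eqref{eq:near}, and Theorem~\ref{thm:main2} applies.
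\end{proof}

Finally, we show that the elastic frame cannot be omitted. The proof is the classical complex angular momentum argument; compare \cite{Ramm,DN}.

\begin{prop}\label{prop:nogo}
No regular spherically symmetric fluid in $B_R\setminus\overline D$ has zero scattering amplitude for all incident waves at a frequency $\omega>0$, even if it is anisotropic and only measurable.
\end{prop}

\begin{proof}
Replace $l(l+1)$ by $\nu^2-1/4$ in \eqref{eq:core}, with $\nu\in\mathbb C$. The Cauchy data $\mathbf p(\nu)=(p,r^2\sigma_r\partial_rp)|_{r=R}$ are entire, even in $\nu$, and never zero. Let $\mathbf p^0(\nu)$ be the corresponding data of $r^{-1/2}J_\nu(\omega r)$. If all scattering amplitudes vanish, Rellich's lemma shows that $\mathbf p$ and $\mathbf p^0$ are parallel at every $\nu=l+1/2$.

Take $C_0$ large and put $\nu=\sqrt{z^2+C_0}$, with $\Re z>0$ and $\Re\nu>0$. Integration by parts gives $\mathbf p_2\overline{\mathbf p_1}=I_1+z^2I_2$ with $I_1,I_2>0$, and likewise for $\mathbf p^0$. Thus $\mathbf p_2/(z\mathbf p_1)$ and $\mathbf p_2^0/(z\mathbf p_1^0)$ are holomorphic with positive real part in $\Re z>0$. They agree at positive points $z_l\sim l$, which violate the Blaschke condition. Their Cayley transforms are bounded, so the two functions coincide.

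By analytic continuation, $\mathbf p^0(\nu)$ is parallel to $\mathbf p(\nu)$ for all $\nu$. Since $\mathbf p$ is even and nonzero, $\mathbf p^0(\nu)$ is parallel to $\mathbf p^0(-\nu)$. This contradicts the linear independence of $J_\nu$ and $J_{-\nu}$ for $\nu\notin\mathbb Z$.
\end{proof}

\section{Conclusion and discussion}

Perfect acoustic cloaking at a fixed frequency does not require a singular coating. A sound-hard ball, and hence any passive or active content that it encloses, can be hidden exactly by isotropic fluid layers and one poroelastic layer. No gain, negative coefficient, anisotropic density or non-symmetric stress is needed. The fluid layers make the scattered wave small, and the porous layer removes the rest. The anisotropy of the frame enters through its non-real decay exponents. For real exponents the set $K$ would be a segment, and our argument would fail. Condition \eqref{eq:b}, that is $2bT>\pi$, says that the shell is thick enough for the boundary arcs of $K$ to close.

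The result has the following limits. The cloak is designed for one frequency, and we make no claim about its bandwidth. The wall is the usual ideal sound-hard obstacle; it is the object being hidden, and only the coating is regular. The shell is an admissible medium in Biot's continuum theory, but we have not constructed a pore geometry realizing its coefficients. The proof is also not quantitative, because Lemma~\ref{lem:onto} gives no bound for $v_0$ or $C_*$. It would be useful to estimate $\eta$ in terms of $\omega$ and the thickness of the shell, since this determines how accurate a near-cloak must be before it can be made perfect.

\end{document}
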